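# The universal property of left maps in the algebraic small object argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallo and Sattler showed that structure on the generators of an algebraic weak factorization system (awfs) induces structure on its left maps, given an operator that lifts retracts. They left open the uniqueness of the result, its agreement with the given structure, and the problem of mapping out of the comonad coalgebras. We replace their existence theorem by a universal property. Structure on the generators extends, uniquely up to unique isomorphism, to a pseudo double functor on the comonad coalgebras. The target need not be thin and needs no retract operator. In general it must have certain split equalizers. For a class of generators that includes those for uniform fibrations, even this is unnecessary.

## 1. Setting and results

We work classically. A square $(v,k)\colon f\to g$ in a category $\mathcal E$ has top $v$ and bottom $k$. The top and bottom of a square $\alpha$ are written $\alpha_0,\alpha_1$.

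### 1.1 Setting

Fix a limit ordinal $\kappa>0$. Following [CS], a *backdrop* is a wide subcategory $\mathcal M$ such that:

- pushouts of $\mathcal M$-maps along arbitrary maps exist and lie in $\mathcal M$;
- for nonzero limit $\beta\le\kappa$, the $\beta$-chains in $\mathcal M$ have colimits, and for $\beta<\kappa$ these are also colimits in $\mathcal M$.

We call these the *backdrop colimits*. A functor *preserves backdrops* if it preserves the distinguished maps and these colimits.

Fix $(\mathcal E,\mathcal M)$ and a functor of generators $F\colon\mathcal C\to\mathcal E^\to$ with a right adjoint $N$. Put $D=FN$, with counit $\varepsilon$. We assume:

- **(G1)** Each $Dg$ lies in $\mathcal M$.
- **(G2)** For $m\in\mathcal M$, the pushout gap map of the square $D(m,1)\colon D(gm)\to Dg$ lies in $\mathcal M$.
- **(G3)** For each $Y$, the functors $\operatorname{dom}D,\operatorname{cod}D\colon\mathcal E/Y\to\mathcal E$ preserve colimits of $\kappa$-chains in $\mathcal M$.

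This covers the setting of [CS]. Given a diagram $u\colon\mathcal J\to\mathcal E^\to$ whose density comonad $D_u$ is computed by levelwise colimits, take for $F$ the forgetful functor from $D_u$-coalgebras, or from the cofree ones. A lifting operation on $g$ against either $u$ or $F$ is a filler of $D_ug\to g$, so both generate the same awfs. The compatibility hypothesis of [CS] gives (G1) and (G2), and their smallness hypothesis gives (G3). If $\mathcal E$ is cocomplete and $\mathcal J$ is small, one may instead take for $F$ the cocontinuous extension of $u$ to presheaves on $\mathcal J$.

The awfs generated by $F$ factors $f$ as $Rf\circ Lf$ through an object $Ef$. Its comultiplication is $(1,\delta_f)$. A *copointed coalgebra* is a pair $(f,s)$ with $sf=Lf$ and $Rf\circ s=1$. It is a *coalgebra* if also $\delta_fs=E(1,s)s$. These are the vertical arrows of double categories $\mathbb L_p$ and $\mathbb L$ respectively. We write $L^\natural f$ for the cofree coalgebra and $F^\natural\colon\mathcal C\to\mathbb L_1$ for the canonical lift of $F$.

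A *cellular target* is what [CS] call a left-connected cellular notion of composable structure. It is a pseudo double category $\mathbb A$ with a double functor $U\colon\mathbb A\to\mathrm{Sq}(\mathcal E)$ that is the identity on horizontal categories, such that:

1. On the category $\mathbb A_1$ of vertical arrows and squares, $U$ is a conservative isofibration.
2. (Left-connectedness.) For each vertical $\mathbf b$ and each $v\colon A\to\operatorname{dom}\mathbf b$, there is exactly one square $\mathbf 1_A\to\mathbf b$ with top $v$. For $v=1$ we call it $\lambda$.
3. The squares with invertible top and bottom in $\mathcal M$ form a backdrop on $\mathbb A_1$, and $U$ preserves its colimits.

We write $\star$ for vertical composition. The double category $\mathbb L$ is a cellular target [CS, §3.3].

### 1.2 Previous results

Cavallo and Sattler [CS, §3.5] prove that a lift of $D$ to a cellular target $\mathbb A$ gives:

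- a lift of $L$;
- a functor $(\mathbb L_p)_1\to\mathbb A_1$, if $\mathbb A$ has a codomain retract lifting operator;
- a pseudo double functor, if moreover $\mathbb A$ is thin and the operator is compositional.

In [CS, §5] they note that, beyond the cofree coalgebras, they obtain neither uniqueness nor any relation to the input. They propose reaching $\mathbb L$ through split equalizers, but are unable to lift the comultiplication.

Universal properties of $\mathbb L$ are known when the target is itself the left class of an awfs, possibly transported along a left adjoint [Ga, Ri, BG]. Athorne [At1, At2] identifies coalgebras with cell complexes for topological spaces and, more generally, under hypotheses on a nerve functor and a class of monomorphisms. The recent papers [BBS, Be] extend the construction of the factorizations to double categories of generators; their results are existence theorems for the awfs.

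### 1.3 New results

Let $\mathrm{Dbl}(\mathbb L,\mathbb A)$ be the category of pseudo double functors over $\mathrm{Sq}(\mathcal E)$ and horizontal transformations over the identity. Let $\mathrm{Lift}(F,\mathbb A)$ be the category of functors $\mathbf F\colon\mathcal C\to\mathbb A_1$ with $U\mathbf F=F$ and transformations over the identity. Both are groupoids, since $U$ is conservative.

Consider two conditions. The first concerns only the target, and the second does not involve the target.

- **(S)** If a pair of squares in $\mathbb A$ with identity tops has a common retraction, and its image under $U$ has a split equalizer, then the pair has an equalizer preserved by $U$.
- **(E)** $\mathcal E$ and $\mathcal C$ have equalizers of coreflexive pairs, and $F$ preserves them. The equalizer functor from coreflexive pairs in $\mathcal E$ (with specified retraction and the levelwise backdrop) to $\mathcal E$ preserves backdrops.

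**Theorem A.** Let $\mathbb A$ be a cellular target. If (S) or (E) holds, then restriction along $F^\natural$ is an equivalence
$$\mathrm{Dbl}(\mathbb L,\mathbb A)\simeq\mathrm{Lift}(F,\mathbb A).$$

Since $\mathbb L$ satisfies (S), this characterizes $\mathbb L$ up to equivalence. Condition (E) holds, with the backdrop of monomorphisms, for every set of monomorphisms in a Grothendieck topos and for all the uniform fibration awfs of [CS] (Proposition 5.4).

**Theorem B.** For every cellular target and every $\mathbf F$, the comultiplication lifts to a coassociative and counital transformation $\mathbf L\to\mathbf LL$, where $\mathbf L$ is the induced lift of $L$.

**Theorem C.** Under (E), every coalgebra is recovered by the small object argument restricted to its own cells. A square between coalgebras is a coalgebra map exactly when it preserves cells. (Cells are defined in §5.)

Our input is a lift of $F$, whereas that of [CS] is a lift of $D$. The stronger input is necessary: any functor out of $\mathbb L$ restricts to it, and Theorem B is false for bare lifts of $D$ (Example 7.2). Theorem A is false if both (S) and (E) are dropped (Example 7.1). In §6 we return to $\mathbb L_p$ and to the two applications in [CS]. We do not treat generation by double categories.

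Replacing vertical arrows by composable strings turns $\mathbb A$ into an equivalent strict double category over $\mathrm{Sq}(\mathcal E)$ [GP, §7]. This affects neither hypotheses nor conclusions. We therefore take $\mathbb A$ strict, while double functors remain pseudo.

## 2. Structured free algebras

A pointed endofunctor $(T,\tau)$ on a category with a backdrop $\mathcal N$ is *admissible* if:

- each $\tau_X$ lies in $\mathcal N$;
- for $X\to X'$ in $\mathcal N$, the gap map $X'\sqcup_XTX\to TX'$ lies in $\mathcal N$;
- $T$ preserves colimits of $\kappa$-chains in $\mathcal N$.

Such a $T$ preserves $\mathcal N$. The next lemma is Kelly's construction [Ke], with the functoriality observed in [CS, §2].

**Lemma 2.1.** An admissible pointed endofunctor has free algebras. A backdrop-preserving functor that commutes up to isomorphism with two admissible pointed endofunctors preserves free algebras.

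*Proof.* We define a chain $(X_\beta)_{\beta\le\kappa}$, with $X_0=X$ and colimits at limit stages, together with maps $x_\beta\colon TX_\beta\to X_{\beta+1}$. Put
$$P_0=X_0,\qquad P_{\alpha+1}=X_{\alpha+1}\sqcup_{X_\alpha}TX_\alpha,\qquad P_\beta=\operatorname{colim}_{\alpha<\beta}TX_\alpha\quad(\beta\text{ a limit}).$$
The identity and the earlier $x_\alpha$ induce $P_\beta\to X_\beta$. For $\beta<\kappa$ the canonical map $P_\beta\to TX_\beta$ lies in $\mathcal N$. Let $X_{\beta+1}$ be the pushout of these two maps, with leg $x_\beta$. The other leg lies in $\mathcal N$ and equals $x_\beta\tau$.

Since $P_\kappa\to TX_\kappa$ is invertible, $X_\kappa$ is an algebra. For an algebra $(Z,z)$, each $h_0\colon X\to Z$ extends uniquely to a cocone with $h_{\beta+1}x_\beta=z\circ Th_\beta$. Such cocones are exactly the algebra maps $X_\kappa\to Z$. The construction uses only $T$, $\tau$ and backdrop colimits, which gives the second claim. ∎

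Let $\mathcal Y$ be a category with a functor $|\cdot|$ to $\mathcal E$, and let $\mathcal B$ be the comma category of maps $g\colon X\to|y|$. Give $\mathcal B$ the backdrop of pairs $(m,k)$ with $m\in\mathcal M$ and $k$ invertible.

Suppose given a functor $N'\colon\mathcal B\to\mathcal C$ and natural squares $\varepsilon'\colon FN'g\to g$, with each $FN'g\in\mathcal M$. Pushing $FN'g$ out along $\varepsilon'_0$ factors $g$ as
$$X\xrightarrow{tg}Kg\xrightarrow{Tg}|y|.$$
Thus $T$ is a pointed endofunctor of $\mathcal B$. We call these data a *cell system* if $T$ is admissible.

The *standard* cell system is $\mathcal Y=\mathcal E$, $N'=N$. Its gap maps are pushouts of those in (G2), and (G3) gives the chain condition.

Now fix a cell system, a cellular target $\mathbb A$ and a lift $\mathbf F$. Push $\lambda\colon\mathbf 1\to\mathbf FN'g$ out along $\mathbf 1_{\varepsilon'_0}$. This gives a vertical arrow $\mathbf tg$ over $tg$, functorially in $g$. Squares $\mathbf tg\to\mathbf b$ with top $v$ correspond to squares $\mathbf FN'g\to\mathbf b$ with top $v\varepsilon'_0$.

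Let $\mathcal G$ be the category of pairs $(\mathbf a,g)\in\mathbb A_1\times\mathcal B$ with $\operatorname{cod}\mathbf a=\operatorname{dom}g$. Its morphisms are pairs $(\alpha,k)$ such that $(\alpha_1,k)$ is a morphism of $\mathcal B$. Define
$$\mathbf T(\mathbf a,g)=(\mathbf tg\star\mathbf a,\,Tg),$$
pointed by $(\lambda\star\mathbf a,1)$.

A $\mathbf T$-algebra is a pair $(\mathbf b,g)$ with a square $p\colon\mathbf tg\star\mathbf b\to\mathbf b$ that retracts the point and whose bottom is a $T$-algebra structure on $g$. Algebras can be *whiskered*: $(\mathbf b\star\mathbf a,g)$ is an algebra via $p\star\mathbf a$. Algebra maps can likewise be whiskered by squares.

The following adapts [CS, §3.4].

**Proposition 2.2.** Let $Rg$ be a free $T$-algebra on $g$, whose unit has identity $\mathcal Y$-component.

1. There is a free $\mathbf T$-algebra $(\mathbf Lg,Rg)$ on $(\mathbf 1,g)$ lying over $Rg$, with unit $(\lambda,1)$.
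2. The algebra $(\mathbf Lg\star\mathbf a,Rg)$ is free on $(\mathbf a,g)$, with unit $(\lambda\star\mathbf a,1)$.
3. Let $j\in\mathrm{Dbl}(\mathbb L,\mathbb A)$ have composition comparison $\mu$, and let $\theta\colon jF^\natural\cong\mathbf F$ lie over the identity. Then $j$ carries algebras for $(\mathbb L,F^\natural)$ to algebras for $(\mathbb A,\mathbf F)$, and free algebras to free algebras. For an algebra $(b,g)$, the square $\mu\colon jb\star ja\to j(b\star a)$ is an algebra map. So is the component $jb\to j'b$ of any transformation compatible with $\theta$ and $\theta'$.

*Proof.* Consider the functor $\mathcal G\to\mathcal E\times\mathcal B$ given by $(\mathbf a,g)\mapsto(\operatorname{dom}\mathbf a,g)$, where $\mathcal E$ has the backdrop of isomorphisms. By cellularity, the preimage of the backdrop is a backdrop on $\mathcal G$, and the functor preserves its colimits. The functor is conservative and carries $\mathbf T$ to $\mathrm{Id}\times T$. Hence $\mathbf T$ is admissible. Lemma 2.1 and the isofibration property give (1), and the unit is $\lambda$ by left-connectedness.

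The same argument applies to the fibre $\mathcal G^X$ of objects with domain $X=\operatorname{dom}g$ and morphisms with identity top. The inclusion and the functor $-\star\mathbf a$, both from $\mathcal G^X$ to $\mathcal G$, commute with $\mathbf T$. They preserve backdrops by conservativity. Lemma 2.1 gives (2).

In (3), write $t^\natural$ for $\mathbf t$ computed in $\mathbb L$. Then $\theta$ induces a square $\mathbf tg\to jt^\natural g$ over the identity, which is invertible. Together with $\mu$, it makes $(b,g)\mapsto(jb,g)$ commute with the pointed endofunctors. This functor preserves backdrops by conservativity, so Lemma 2.1 applies. The claim about $\mu$ follows from its naturality and associativity. A transformation compatible with $\theta,\theta'$ commutes with $\mathbf tg\to jt^\natural g$, by the universal property of $\mathbf tg$. It also commutes with $\mu$, which gives the last claim. ∎

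Left-connectedness now gives a principle that we use repeatedly.

**Rigidity.** An algebra map out of $(\mathbf Lg,Rg)$ is determined by its top and its $\mathcal Y$-component.

For $(\alpha,k)\colon(\mathbf a,f)\to(\mathbf b,g)$ with target an algebra, write
$$\langle\alpha,k\rangle\colon\mathbf Lf\star\mathbf a\to\mathbf b$$
for its extension to an algebra map.

## 3. Lifting the comultiplication

In §§3 and 4 we use the standard cell system.

A $T$-algebra structure on $g$ is a choice of fillers $\varphi_g(c;v,k)$ for the squares $(v,k)\colon Fc\to g$, natural in $c$. These algebras compose by
$$\varphi_{hg}(c;v,k)=\varphi_g\bigl(c;v,\varphi_h(c;gv,k)\bigr).$$
Free algebras exist, so by [BG, Theorem 6] they are the algebras of an awfs $(L,R)$. This is the awfs generated by $F$.

For a $T$-algebra $g$ and a square $(v,k)\colon f\to g$, let $(v,k)^\sharp\colon Ef\to\operatorname{dom}g$ be the top of its extension to $Rf$. If $(f,s)$ is a copointed coalgebra, the *canonical filler* of the square is $(v,k)^\sharp s$. We use the following standard facts [BG, §§2, 5, 6].

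- **(F1)** Canonical fillers are natural in coalgebra maps and algebra maps. For a composite coalgebra, or against a composite algebra, they are computed in two stages. Composition in $\mathbb L_p$ is also defined by two-stage filling.
- **(F2)** The canonical fillers of $F^\natural c$ are the $\varphi_g(c;-,-)$.
- **(F3)** For a coalgebra $z$, a square $(v,w)\colon z\to Lf$ is a coalgebra map to $L^\natural f$ exactly when $w$ is the canonical filler of $(Lf\circ v,Rf\circ w)\colon z\to Rf$. This restates cofreeness.

By the counit law, the canonical filler of $(v,k\circ Rf)\colon L^\natural f\to g$ is $(v,k)^\sharp$. In particular, that of $(Lf,Rf)\colon L^\natural f\to Rf$ is the identity. Filling against $Rf\circ RLf$ in two stages then gives:

- **(F4)** $(\delta_f,1)$ is the algebra map $Rf\to Rf\circ RLf$ extending $(LLf,1)$.

**Lemma 3.1.** For $(\mathbb A,\mathbf F)=(\mathbb L,F^\natural)$ we have $\mathbf Lf=L^\natural f$.

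*Proof.* Let $p\colon KRf\to Ef$ be the algebra structure of $Rf$, and let $z=t^\natural(Rf)\star L^\natural f$. Fill $(Lf,TRf)\colon z\to Rf$ in two stages. The first stage gives the identity. The second gives $p$, by (F1), (F2) and the pushout defining $KRf$. By (F3), $(1,p)\colon z\to L^\natural f$ is a coalgebra map.

Thus $(L^\natural f,Rf)$ is a $\mathbf T$-algebra. Freeness gives a coalgebra map $\mathbf Lf\to L^\natural f$ over the identity, so the two coalgebras are equal. ∎

Return to general $(\mathbb A,\mathbf F)$. The idea is to lift (F4), by composing $\mathbf T$-algebras with ordinary $T$-algebras.

For $(v,k)\colon Fc\to g$, apply $\mathbf F$ to its transpose to obtain a square with top $v$:
$$\chi_g(c;v,k)\colon\mathbf Fc\to\mathbf FNg\to\mathbf tg.$$
Let $g\colon X\to Y$ be any map and $h\colon Y\to Z$ a $T$-algebra. Let $\nu_{g,h}\colon N(hg)\to Ng$ represent the operation $(v,k)\mapsto(v,\varphi_h(c;gv,k))$. Then $\mathbf F\nu_{g,h}$ induces a unique square $\boldsymbol\omega_{g,h}\colon\mathbf t(hg)\to\mathbf tg$ with identity top such that
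$$\boldsymbol\omega_{g,h}\circ\chi_{hg}(c;v,k)=\chi_g\bigl(c;v,\varphi_h(c;gv,k)\bigr).\tag{1}$$
This step needs a lift of $F$, because $\nu_{g,h}$ need not be in the image of $N$.

By (1), $\boldsymbol\omega$ is natural in composable pairs consisting of a square $g\to g'$ and an algebra map $h\to h'$. It also satisfies $\boldsymbol\omega_{g,1}=1$ and $\boldsymbol\omega_{g,h}\boldsymbol\omega_{hg,h'}=\boldsymbol\omega_{g,h'h}$.

For a $\mathbf T$-algebra $(\mathbf b,g)$ with structure $p$, let $h\cdot(\mathbf b,g)$ be the algebra $(\mathbf b,hg)$ with structure $p\circ(\boldsymbol\omega_{g,h}\star\mathbf b)$. The unit law holds because $\boldsymbol\omega\lambda=\lambda$. Its underlying $T$-algebra is the composite of $g$ and $h$.

By the properties of $\boldsymbol\omega$, this action is associative and unital, and it commutes with whiskering. It is also functorial: algebra maps $(\alpha,k)\colon(\mathbf b,g)\to(\mathbf b',g')$ and $(k,l)\colon h\to h'$ give an algebra map
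$$(\alpha,l)\colon h\cdot(\mathbf b,g)\to h'\cdot(\mathbf b',g').$$

**Proof of Theorem B.** Let $\Sigma_f\colon\mathbf Lf\to\mathbf LLf$ be the algebra map
$$(\mathbf Lf,Rf)\to Rf\cdot(\mathbf LLf,RLf)$$
extending $(\lambda,1)$. By (F4) it lies over $(1,\delta_f)$. Rigidity and functoriality of the action give its naturality, and also
$$\mathbf L(1,Rf)\circ\Sigma_f=1,\qquad \Sigma_{Lf}\circ\Sigma_f=\mathbf L(1,\delta_f)\circ\Sigma_f.\tag{2}$$
For the first equation, $(Rf,1)\colon Rf\to1$ is an algebra map, so the left side is an algebra endomorphism of $(\mathbf Lf,Rf)$. For the second, (F4) shows that both sides are algebra maps into $(Rf\circ RLf)\cdot(\mathbf LLLf,RLLf)$. ∎

We need one more formula. Given $(\alpha,k)\colon(\mathbf a,f)\to h\cdot(\mathbf b,g)$, put $w=(g\alpha_1,k)^\sharp\colon Ef\to Y$, computed in $h$. Then $(\alpha,w)$ is a morphism $(\mathbf a,Lf)\to(\mathbf b,g)$, and
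$$\langle\alpha,k\rangle=\langle\alpha,w\rangle\circ(\Sigma_f\star\mathbf a).\tag{3}$$
Indeed, $(w,k)\colon Rf\to h$ is an algebra map. So the right side is an algebra map into $h\cdot(\mathbf b,g)$ extending $(\alpha,k)$.

## 4. Theorem A under (S)

### 4.1 The double category of coactions

A *coaction* on a vertical arrow $\mathbf x$ over $f$ is a square $\sigma\colon\mathbf x\to\mathbf Lf$ over some $(1,s)$ with $Rf\circ s=1$. It is *coassociative* if $\Sigma_f\sigma=\mathbf L(1,s)\sigma$. A morphism from $(\bar{\mathbf x},\bar\sigma)$ to $(\mathbf x,\sigma)$ is a square $\psi$ with $\sigma\psi=\mathbf L(U\psi)\bar\sigma$.

As with ordinary coalgebras [BG, §6], it is convenient to encode coactions by lifting operations. For $(\alpha,k)\colon(\mathbf a,f)\to(\mathbf b,g)$ with target an algebra, put
$$\ell_\sigma(\alpha,k)=\langle\alpha,k\rangle\circ(\sigma\star\mathbf a)\colon\mathbf x\star\mathbf a\to\mathbf b.$$
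Its bottom is the canonical filler of $(\alpha_1,k)$. We recover $\sigma$ as $\ell_\sigma(\lambda,1)$, computed in $(\mathbf Lf,Rf)$.

By uniqueness of extensions, $\ell_\sigma$ commutes with whiskering and with postcomposition by algebra maps. For the same reason, if $\psi$ is a morphism of coactions and $\gamma$ is a square with $\gamma_1=\psi_0$, then
$$\ell_\sigma(\alpha,k)\circ(\psi\star\gamma)=\ell_{\bar\sigma}(\alpha\gamma,k\psi_1).\tag{4}$$

Let $(\mathbf x,\sigma)$ and $(\mathbf y,\sigma')$ be composable, over $f$ and $f'$. Computing in the algebra $(\mathbf L(f'f),R(f'f))$, define a coaction on $\mathbf y\star\mathbf x$ by
$$\sigma'\bullet\sigma=\ell_{\sigma'}\bigl(\ell_\sigma(\lambda,f'),1\bigr).$$
Whisker this by $\mathbf a$ and postcompose with $\langle\alpha,k\rangle$ to get
$$\ell_{\sigma'\bullet\sigma}(\alpha,k)=\ell_{\sigma'}\bigl(\ell_\sigma(\alpha,kf'),k\bigr).\tag{5}$$

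By (5), the operation $\bullet$ is associative. Its units are the coactions $\lambda$ on identities, for which $\ell_\lambda(\alpha,k)=\alpha$. By (4) and (5), morphisms of coactions are closed under $\star$. So coactions form a double category $\mathbb B_p$, with double functors $P\colon\mathbb B_p\to\mathbb L_p$ and $Q\colon\mathbb B_p\to\mathbb A$.

**Lemma 4.1.** A coaction $\sigma$ is coassociative if and only if, for every $(\alpha,k)\colon(\mathbf a,f)\to h\cdot(\mathbf b,g)$,
$$\ell_\sigma(\alpha,k)=\ell_\sigma(\alpha,k').$$
Here $k'$ is the canonical filler of $(g\alpha_1,k)\colon f\to h$, and the right side is computed in $(\mathbf b,g)$.

*Proof.* In the notation of (3), $k'=ws$. The two sides are therefore $\langle\alpha,w\rangle$ precomposed with $(\Sigma_f\sigma)\star\mathbf a$ and with $(\mathbf L(1,s)\sigma)\star\mathbf a$. This proves necessity. For sufficiency, take $(\lambda,1)\colon(\mathbf 1,f)\to Rf\cdot(\mathbf LLf,RLf)$, for which $w$ and $\langle\lambda,w\rangle$ are identities. ∎

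**Lemma 4.2.** Coassociative coactions form a sub-double category $\mathbb B\subseteq\mathbb B_p$, which $P$ maps to $\mathbb L$. The functor $\mathbf F$ lifts to $\mathbb B_1$, over $F^\natural$.

*Proof.* Identities are coassociative by left-connectedness. For a composite, apply (5) and then Lemma 4.1 twice:
$$\ell_{\sigma'\bullet\sigma}(\alpha,k)=\ell_{\sigma'}\bigl(\ell_\sigma(\alpha,k_1),k_2\bigr).$$
The right side is computed in $(\mathbf b,g)$. The map $k_1$ canonically fills $(g\alpha_1,kf')\colon f\to h$, and $k_2$ canonically fills $(k_1,k)\colon f'\to h$. Thus $k_2f'=k_1$, and $k_2$ is the canonical filler for the composite. By (5) the right side is $\ell_{\sigma'\bullet\sigma}(\alpha,k_2)$, so Lemma 4.1 applies.

For $c\in\mathcal C$ and $(\alpha,k)\colon(\mathbf a,Fc)\to(\mathbf b,g)$, put
$$\ell_c(\alpha,k)=p\circ\bigl(\chi_g(c;\alpha_1,k)\star\alpha\bigr).\tag{6}$$
This operation commutes with algebra maps and whiskering. It therefore equals $\ell_{\sigma_c}$ for the coaction $\sigma_c=\ell_c(\lambda,1)$. This coaction is natural in $c$, lies over $F^\natural c$ by (F2), and satisfies the criterion of Lemma 4.1 by (1). ∎

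### 4.2 Existence

Assume (S), and let $(f,s)$ be a coalgebra. By (2), the pair
$$\Sigma_f,\ \mathbf L(1,s)\colon\mathbf Lf\rightrightarrows\mathbf LLf$$
has the common retraction $\mathbf L(1,Rf)$. Its image under $U$ has the usual split equalizer $(1,s)\colon f\to Lf$. So the pair has an equalizer over $(1,s)$, and this is a coassociative coaction. By conservativity, every coassociative coaction is such an equalizer.

Given a coalgebra map $(v,k)\colon P(\bar{\mathbf x},\bar\sigma)\to P(\mathbf x,\sigma)$, the square $\mathbf L(v,k)\bar\sigma$ equalizes the pair and so factors uniquely through $\sigma$. The factor lies over $(v,k)$, since $(1,s)$ is monic. Hence $P\colon\mathbb B_1\to\mathbb L_1$ is surjective on objects and fully faithful.

A choice of preimages now gives a pseudo double functor $S\colon\mathbb L\to\mathbb B$ with $PS=1$. Its comparisons are the unique squares over identities, and its coherence laws hold because $P$ is faithful. Put $j=QS$. Lemma 4.2 gives $jF^\natural\cong\mathbf F$. So restriction is essentially surjective.

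### 4.3 Uniqueness

Let $j\in\mathrm{Dbl}(\mathbb L,\mathbb A)$ be arbitrary, and let $\theta\colon jF^\natural\cong\mathbf F$. We first lift $j$ to $\mathbb B$.

By Proposition 2.2(3) and Lemma 3.1, $(jL^\natural f,Rf)$ is free on $(\mathbf 1,f)$. Identify it with $(\mathbf Lf,Rf)$ by the canonical isomorphism, which is natural by rigidity. By (1), $j$ commutes with the action $h\cdot(-)$. Rigidity then gives $j(1,\delta_f)=\Sigma_f$. So for each coalgebra $x=(f,s)$, the square
$$\sigma_x=j(1,s)\colon jx\to\mathbf Lf$$
is a coassociative coaction, natural in $x$.

For a morphism $(\alpha,k)$ into an algebra for $(\mathbb L,F^\natural)$ we have
$$\langle j\alpha,k\rangle=j\langle\alpha,k\rangle\circ\mu,$$
since both sides are algebra maps extending $(j\alpha,k)$.

Let $y=(f',s')$ be composable with $x$. Take $k=1$ and $\alpha=L^\natural(1,f')\circ(1,s)$, so that $j\alpha=\ell_{\sigma_x}(\lambda,f')$. Precomposing the last equation with $\sigma_y\star jx$ and using naturality of $\mu$ gives
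$$\sigma_y\bullet\sigma_x=\sigma_{y\star x}\circ\mu.$$
So $\mu$ is a morphism of coactions. The unit comparison is one by left-connectedness. Thus $j$ lifts to a pseudo double functor $\tilde\jmath\colon\mathbb L\to\mathbb B$ with $P\tilde\jmath=1$. Applying $j$ to (6) shows that $\theta_c$ is a morphism of coactions $\tilde\jmath F^\natural c\to(\mathbf Fc,\sigma_c)$.

Now take $j,j'$ and $\theta\colon jF^\natural\to j'F^\natural$, and put $\mathbf F=j'F^\natural$. Since $P$ is fully faithful, there is a unique transformation $\tilde\jmath\to\tilde\jmath'$ over $\mathbb L$, and it restricts to $\theta$. Applying $Q$ gives an extension of $\theta$.

Any extension $\Theta$ of $\theta$ is an algebra map at $L^\natural f$, by Proposition 2.2(3), so rigidity determines it there. Naturality then determines $\Theta_x$, because $j'(1,s)$ is an equalizer and hence monic. So restriction is fully faithful. ∎

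## 5. Cells, and Theorem A under (E)

Assume (E).

### 5.1 The cells of a coalgebra

For a $T$-algebra $g$, call a map $\gamma\colon\operatorname{cod}Fc\to\operatorname{dom}g$ *chosen* if $\gamma=\varphi_g(c;\gamma\circ Fc,g\gamma)$. Algebra maps preserve chosen maps.

Let $x=(f\colon A\to B,s)$ be a coalgebra. A *cell* of $x$ is an object $c$ with a map $\gamma\colon\operatorname{cod}Fc\to B$ such that $s\gamma$ is chosen for $Rf$. Every canonical filler $(v,k)^\sharp s$ then sends cells to chosen maps.

Let $\mathcal Y$ have the coalgebras as objects, with $|x|=B$. Its morphisms are the maps of codomains that preserve cells. A map $k\colon|x|\to|x'|$ is such a morphism whenever $s'k$ is a canonical filler for $x$ against $Rf'$, where $x'=(f',s')$. By (F1), this applies to:

- the bottom of any coalgebra map;
- the identity $|y|\to|y\star x|$, for composable coalgebras $x,y$.

For $g\colon X\to B$, let $N_xg$ be the equalizer of
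$$N(1,s),\ \nu_{sg,Rf}\colon Ng\rightrightarrows N(sg).$$
This pair has the common retraction $N(1,Rf)$. Maps $c\to N_xg$ correspond to squares $Fc\to g$ whose bottom is a cell of $x$. So $N_xg$ is functorial on the comma category $\mathcal B$ associated with $\mathcal Y$.

**Lemma 5.1.** These data form a cell system.

We write $K_x,T_x,\mathbf t_x$ for its constructions, and keep $K,T$ for the standard ones.

*Proof.* The arrow $FN_xg$ is a coreflexive equalizer of the $\mathcal M$-maps $Dg$ and $D(sg)$, so it lies in $\mathcal M$. Coreflexive equalizers commute with backdrop pushouts. Hence $K_xg$ is a coreflexive equalizer of $Kg\rightrightarrows K(sg)$, naturally in $g\in\mathcal E/B$.

For the same reason, each gap map of $T_x$ is a coreflexive equalizer of gap maps of $T$, and so lies in $\mathcal M$. Finally, $K_x$ preserves colimits of $\kappa$-chains in $\mathcal M$, because $K$ and the equalizer functor do. ∎

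The identity $1_B$ has a unique $T_x$-algebra structure. The first assertion of Theorem C means the following.

**Proposition 5.2.** The square $(f,1)\colon f\to1_B$ exhibits $1_B$ as the free $T_x$-algebra on $f$.

*Proof.* We construct $Ef$ and $ELf$ simultaneously, and take equalizers at every stage. Put $r=Rf$. Write $\omega$ for the bottom of $\boldsymbol\omega$.

Let $\mathcal P$ be the following category. An object is a pair $d,e\colon X\rightrightarrows X'$ with a common retraction $\pi$, together with maps $q\colon X\to Ef$ and $q'\colon X'\to Ef$. Writing $g=rq$, we require
$$q'd=q,\qquad q'e=sg,\qquad g\pi=rq'.$$
A morphism is a pair of maps commuting with all the data. Give $\mathcal P$ the levelwise backdrop.

Define an endofunctor of $\mathcal P$ by
$$X^+=Kg,\qquad X'^+=Kq',\qquad q^+=Tq\circ\omega_{q,r},\qquad q'^+=Tq',$$
$$d^+=K(d,1)\,\omega_{q,r},\qquad e^+=K(e,s),\qquad\pi^+=K(\pi,r).$$
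By (1) we have $K(1,r)\,\omega_{q,r}=1$. This gives $g^+=Tg$ and the required equations. The endofunctor is pointed by $(tg,tq')$, and it is admissible because $T$ is.

Let $\mathrm{Eq}\colon\mathcal P\to\mathcal B$ send an object to $gi\colon Z\to|x|$, where $i\colon Z\to X$ is the equalizer of $d$ and $e$. By (E), this functor preserves backdrops.

We claim that it carries $(-)^+$ to $T_x$. The pair $d^+,e^+$ is induced on pushouts by $d,e$ and by the image under $F$ of the coreflexive pair
$$N(d,1)\,\nu_{q,r},\ N(e,s)\colon Ng\rightrightarrows Nq'.$$
A square $(v,\gamma)\colon Fc\to g$ equalizes this pair exactly when
$$dv=ev\quad\text{and}\quad\varphi_r(c;qv,\gamma)=s\gamma.$$
The first equation says that $v$ factors through $i$, and it implies $qv=sgv=s\gamma\circ Fc$. The second then says that $\gamma$ is a cell. So the equalizer of this pair is $N_x(gi)$. By (E), the equalizer of $d^+,e^+$ is the canonical map $K_x(gi)\to Kg$. This identification is natural and respects the points, which proves the claim.

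Now form the free algebra in $\mathcal P$ on the object with $X=X'=A$, $d=e=\pi=1$ and $q=q'=Lf$. By Lemma 2.1, applied to the two projections, it has $g=Rf$ and $q'=RLf$. Its structure maps $p,p'$ satisfy
$$ep=p'K(e,s),\qquad dp=p'K(d,1)\,\omega_{q,r}=p'\omega_{q',r}K(d,1).$$
So $(e,s)\colon Rf\to RLf$ and $(d,1)\colon Rf\to Rf\circ RLf$ are algebra maps, and $e\circ Lf=d\circ Lf=LLf$. Hence $e=E(1,s)$, and $d=\delta_f$ by (F4).

The equalizer of these two maps is $s\colon B\to Ef$. So $\mathrm{Eq}$ sends this free algebra to $Rf\circ s=1_B$, with unit $(f,1)$. By Lemma 2.1, $\mathrm{Eq}$ preserves free algebras. ∎

We write $(\mathbf a,g)_x$ for an object of $\mathcal G$ whose $\mathcal Y$-component is $x$.

**Lemma 5.3.** For $(\mathbb A,\mathbf F)=(\mathbb L,F^\natural)$, the free algebra on $(\mathbf 1,f)_x$ is $(x,1_B)_x$.

*Proof.* Put $w=T_x(1_B)$ and $z=t_x^\natural(1_B)\star x$. Fill $(Lf,w)\colon z\to Rf$ in two stages. The first stage gives $s$. By (F2), the second restricts on $\operatorname{cod}FN_x(1_B)$ to $s\varepsilon'_1$, because $\varepsilon'_1$ is a cell. The filler is therefore $sw$.

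By (F3), $(1,sw)\colon z\to L^\natural f$ is a coalgebra map. The square $(1,s)\colon x\to L^\natural f$ is also one, and $E(1,s)$ is monic. It follows that $(1,w)\colon z\to x$ is a coalgebra map.

So $(x,1_B)_x$ is an algebra. By Propositions 5.2 and 2.2, the map to it from the free algebra lies over the identity, so it is invertible. ∎

If $(v,k)$ is a square between coalgebras $x,x'$ and $k$ preserves cells, then Lemma 5.3 gives an algebra map $(x,1)_x\to(x',1)_{x'}$ with top $v$ and bottom $k$. In particular $(v,k)$ is a coalgebra map. The converse was noted above. This completes the proof of Theorem C.

### 5.2 Existence

Fix $\mathbb A$ and $\mathbf F$. By Propositions 5.2 and 2.2, the free algebra on $(\mathbf 1,f)_x$ has the form $(jx,1_B)_x$ with $Ujx=f$. For a coalgebra map $(v,k)$, let $j(v,k)$ be the unique algebra map with top $v$ and $\mathcal Y$-component $k$. This defines a functor $\mathbb L_1\to\mathbb A_1$ over $\mathcal E^\to$.

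Let $y$, over $f'$, be composable with $x$. By Proposition 2.2(2), $(jy\star jx,1)_y$ is free on $(jx,f')_y$. Define
$$\mu_{y,x}\colon(jy\star jx,1)_y\to(j(y\star x),1)_{y\star x}$$
as the algebra map extending $(j(1,f'),1)$. Its boundary is the identity, so $\mu_{y,x}$ is an invertible square. Take $\lambda\colon\mathbf 1\to j\mathbf 1$ as the unit comparison.

Each axiom of a pseudo double functor can now be checked on the unit of a free algebra.

- *Naturality.* For $\psi\colon\bar x\to x$ and $\xi\colon\bar y\to y$, both $\mu\circ(j\xi\star j\psi)$ and $j(\xi\star\psi)\circ\mu$ are algebra maps over $\xi_1$. Both restrict on $j\bar x$ to $j(1,f')\circ j\psi$.
- *Associativity.* Let $z$ lie over $f''$. The two composites $jz\star jy\star jx\to j(z\star y\star x)$ are algebra maps. They restrict on $jy\star jx$ to $j(1,f'')\circ\mu_{y,x}$ and to $\mu_{z\star y,x}\circ(j(1,f'')\star jx)$. These agree by naturality.
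- *Units.* We have $\mu_{\mathbf 1,x}\circ(\lambda\star jx)=1$ by definition, and $\mu_{y,\mathbf 1}\circ(jy\star\lambda)=1$ by rigidity.

For $x=F^\natural c$, the identity of $B=\operatorname{cod}Fc$ is a cell, by (F2). It gives a map $c\to N_x(1_B)$, and so a square $\chi\colon\mathbf Fc\to\mathbf t_x(1_B)$. The composite
$$\mathbf Fc\star\mathbf 1\xrightarrow{\chi\star\lambda}\mathbf t_x(1_B)\star jx\xrightarrow{p}jx\tag{7}$$
is natural in $c$ and has identity boundary. Thus $\mathbf F\cong jF^\natural$.

### 5.3 Uniqueness

Take any $j,j'$ and $\theta\colon jF^\natural\to j'F^\natural$, and put $\mathbf F=j'F^\natural$. By Proposition 2.2(3) and Lemma 5.3, both $(jx,1)_x$ and $(j'x,1)_x$ are free on $(\mathbf 1,f)_x$. Let $\Theta_x$ be the canonical algebra isomorphism between them. Any extension of $\theta$ consists of algebra maps, so it must equal $\Theta$.

It remains to show that $\Theta$ is an extension. Both functors send coalgebra maps to algebra maps, so $\Theta$ is natural by rigidity. By Proposition 2.2(3) and the unit axiom, the comparison $\mu_{y,x}$ of $j$ is an algebra map extending $j(1,f')$, and likewise for $j'$. So $\Theta$ commutes with these comparisons, by freeness. It commutes with the unit comparisons by left-connectedness.

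Finally, in $\mathbb L$ the composite (7) is the identity. For $j$ it is therefore $\theta_c^{-1}$, and for $j'$ it is the identity. Algebra maps with identity boundary commute with (7), so $\Theta_{F^\natural c}=\theta_c$. This completes the proof of Theorem A. ∎

### 5.4 When (E) holds

**Proposition 5.4.** Let $\mathcal E$ be a Grothendieck topos and $\mathcal M$ its monomorphisms. Then (E) holds whenever $\mathcal C$ has, and $F$ preserves, coreflexive equalizers. For suitable $\kappa$, conditions (G1)–(G3) and (E) hold for any set of monomorphisms, and for the uniform fibration generators of [CS, §4.1].

*Proof.* Equalizers preserve monomorphisms and commute with filtered colimits. It remains to treat pushouts along monomorphisms. Since sheafification is left exact, it suffices to do this in sets.

Consider a coreflexive pair from a span $X\leftarrow Y\subseteq Z$ to a span $X'\leftarrow Y'\subseteq Z'$. Both maps of the pair send $Z\setminus Y$ into $Z'\setminus Y'$, because the retraction sends $Y'$ into $Y$. The first pushout is $X\sqcup(Z\setminus Y)$. So the equalizer of the induced pair is $\mathrm{Eq}X\sqcup(\mathrm{Eq}Z\setminus\mathrm{Eq}Y)$, which is the pushout of the equalizers.

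For a set $(u_i)_{i\in I}$ of monomorphisms, take $\mathcal C=\mathbf{Set}^I$ and $F(C)=\coprod_iC_i\cdot u_i$. This functor preserves equalizers. It sends monomorphisms to pullback squares of monomorphisms, whose gap maps are monic. This gives (G1) and (G2).

For uniform fibrations, $\mathcal C=(\mathcal E/\mathbb F)^2$, where $\mathbb F$ is the cofibration classifier. The functor $F$ is a coproduct of two functors. Each pulls back the generic cofibration to obtain a monomorphism $A\to B$, and then forms the open box $B\sqcup_AI_!A\to I_!B$. The cylinder $I_!$ preserves pullbacks by hypothesis, and so it preserves coreflexive equalizers. By the first part, so does $F$. Conditions (G1) and (G2) are proved in [CS, §4.1].

In both cases (G3) holds for a sufficiently large regular $\kappa$. ∎

This includes the De Morgan cubical example, which no set of maps generates [CS, §4.1].

## 6. Consequences

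### Functors between factorization systems

The first consequence extends the cellularity and uniqueness theorem of [Ri] to functors that need not have a right adjoint.

**Corollary 6.1.** Let $H\colon\mathcal E\to\mathcal E'$ preserve backdrop colimits, and let $\mathbb L'$ be the double category of coalgebras of any awfs on $\mathcal E'$. Double functors $\mathbb L\to\mathbb L'$ over $\mathrm{Sq}(H)$ correspond bijectively to lifts of $H^\to F$ to $\mathbb L'_1$.

*Proof.* The forgetful functor from $\mathbb L'_1$ creates colimits and split equalizers. So the pullback of $\mathbb L'$ along $\mathrm{Sq}(H)$ is a cellular target satisfying (S). In it, every square over an identity is an identity. Both groupoids in Theorem A are therefore discrete, and the pseudo double functors are strict. ∎

### Uniqueness for retract lifting

Let $\mathrm{Ret}(\mathbb A)$ be the category of vertical arrows $\mathbf a$ equipped with a retract diagram $f\xrightarrow{i}U\mathbf a\xrightarrow{r}f$ having identity tops. A *codomain retract lifting operator* [CS] is a functor $\rho\colon\mathrm{Ret}(\mathbb A)\to\mathbb A_1$ whose value lies over $f$.

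There is a canonical functor $\rho_0\colon\mathrm{Ret}(\mathbb L)\to(\mathbb L_p)_1$. It gives $f$ the structure $Lr\circ(1,s_{\mathbf a})\circ i$, where $s_{\mathbf a}$ is the coalgebra structure of $\mathbf a$.

**Corollary 6.2.** Let $j$ be given by Theorem A, and let $\rho$ be any codomain retract lifting operator. There is a functor $j_p\colon(\mathbb L_p)_1\to\mathbb A_1$ with an isomorphism $j_p\rho_0\cong\rho\circ\mathrm{Ret}(j)$, all over $\mathcal E^\to$. This pair is unique up to unique isomorphism, and $j_p$ is the functor constructed in [CS] from $\mathbf FN$.

*Proof.* Let $G(f,s)$ be $L^\natural f$ with the retract diagram given by $(1,s)$ and $(1,Rf)$. Then $\rho_0G=1$. The coalgebra maps $Lr\circ(1,s_{\mathbf a})\colon\mathbf a\to L^\natural f$ form a transformation $1\to G\rho_0$ that is the identity on $f$.

By conservativity, every functor $\mathrm{Ret}(\mathbb L)\to\mathbb A_1$ over $\mathcal E^\to$ inverts this transformation. So precomposition with $\rho_0$ is an equivalence between the categories of such functors, with inverse precomposition with $G$. Hence $j_p=\rho\circ\mathrm{Ret}(j)\circ G$. Since $jL^\natural\cong\mathbf L$, this is the formula of [CS]. ∎

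### Extension operations

Say that $\mathbb A$ *has restrictions* if every square $(1,s)\colon f\to U\mathbf a$ has a $U$-cartesian lift.

**Corollary 6.3.** A cellular target with restrictions satisfies (S). Moreover, any lift of $D$ alone induces a pseudo double functor $\mathbb L_p\to\mathbb A$, whether or not $\mathbb A$ is thin.

*Proof.* By conservativity, every square with identity top is cartesian. Let $d,e$ be a pair as in (S), with retraction $\pi$. Let $i$ be a cartesian lift of the underlying equalizer, chosen with identity top. Then $di$ and $ei$ lie over the same square and agree after composing with the cartesian square $\pi$. So $di=ei$. Being cartesian over an equalizer, $i$ is an equalizer.

The constructions of $\mathbf L$ and $\mathbb B_p$ use only the lift $\mathbf FN$ of $D$, so they apply to any lift of $D$. Restrictions make $P\colon\mathbb B_p\to\mathbb L_p$ surjective on vertical arrows and fully faithful on squares. Conclude as in §4.2. ∎

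The double category of extension operations for a Grothendieck fibration has restrictions. An operation $\xi$ on $f$ functorially assigns to each object $e$ over $\operatorname{dom}f$ a cartesian map $e\to\xi e$ over $f$. Its restriction along $s$ is $e\mapsto s^*\xi e$. The cartesian maps $s^*\xi e\to\xi e$ supply the required square and its universal property.

Under their Van Kampen hypotheses, Cavallo and Sattler show that this target is cellular [CS, §4.3]. They obtain only a functor, because the target need not be thin. Under the same hypotheses, Corollary 6.3 makes their extension operations coherently compatible with composition. Given a lift of $F$, Theorem A also determines them uniquely on $\mathbb L$.

## 7. The hypotheses cannot be dropped

Let $\mathcal E=\mathbf{Set}$, let $\mathcal M$ be the injections, and let $\kappa=\omega$. Let $\mathcal X$ be cocomplete and let $V\colon\mathcal X\to\mathbf{Set}$ be conservative and cocontinuous.

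Define $\mathbb A(\mathcal X)$ as follows. A vertical arrow is an injection whose complement is identified with some $Vc$. A square is a commutative square acting on complements through a given map of $\mathcal X$. Vertical composition takes coproducts in $\mathcal X$. Then $\mathbb A(\mathcal X)_1\simeq\mathbf{Set}\times\mathcal X$, and $\mathbb A(\mathcal X)$ is a cellular target.

In both examples $Dg$ has empty domain and depends only on $\operatorname{cod}g$, so (G1)–(G3) hold.

**Example 7.1 (Theorem A fails without (S) and (E)).** Let $\mathcal C=\mathcal X\subseteq\mathbf{Set}^\to$ be the full subcategory of surjections, which is closed under colimits. Put $V(P\to Q)=P\sqcup Q$ and $Fc=(\varnothing\to Vc)$. The right adjoint sends $g\colon X\to Y$ to a projection $Y^2\to Y$. The functor $F$ evidently lifts to $\mathbb A(\mathcal X)$.

The same formulas define an adjunction on all of $\mathbf{Set}^\to$, with the same comonad and hence the same awfs. The object $\varnothing\to1$ of this larger category of generators shows that the map $\varnothing\to1$ is a coalgebra. But no surjection $P\to Q$ has $|P|+|Q|=1$. So there is no functor $\mathbb L_1\to\mathbb A(\mathcal X)_1$ over $\mathbf{Set}^\to$.

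**Example 7.2 (Theorem B fails for a bare lift of $D$).** Let $\mathcal C=\mathbf{Set}$ and $FC=(\varnothing\to2\times C)$, so the single generator is $\varnothing\to2$. For $g\colon X\to Y$,
$$Dg=(\varnothing\to2\times Y^2),\qquad Eg=X\sqcup(2\times Y^2).$$
Let $\mathcal X$ be the category of sets with an endomorphism. Both (S) and (E) hold. Lift $D$ by the natural endomorphism $(i,y_0,y_1)\mapsto(i,y_1,y_0)$.

When $X$ is empty, the canonical map $Dg\to Lg$ is invertible. So any lift of $L$ compatible with this lift of $D$ carries the same endomorphism on such maps.

For $f\colon\varnothing\to1$, the map $\delta_f\colon2\to2\times2^2$ is $i\mapsto(i,0,1)$. The endomorphism of its source is the identity, while that of its target moves $(i,0,1)$. So the comultiplication does not lift. The obstacle described in [CS, §5.2] therefore cannot be overcome under their hypotheses alone.
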